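\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tU}{\widetilde U}

\title[Neighborhoods of Hopf and Oeljeklaus--Toma manifolds]{Neighborhoods of Hopf and Oeljeklaus--Toma manifolds: analytic classification and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give the analytic classification, in any codimension, of the neighborhoods of Hopf manifolds, of Inoue surfaces $S_M$ and of Oeljeklaus--Toma manifolds whose normal bundle is flat and non-resonant. No Diophantine condition is imposed. A neighborhood of a Hopf manifold amounts to a conjugacy class of germs of biholomorphisms. A neighborhood of an Oeljeklaus--Toma manifold is always foliated, and is determined by its holonomy together with a cocycle. For Inoue surfaces and generic Hopf manifolds with unitary normal line bundle, we deduce that the Brjuno condition is the exact condition for all neighborhoods to be linearizable.
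\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a compact complex manifold of dimension $n$. A \textbf{neighborhood} of $Y$ of codimension $r$ is the germ along $Y$ of a complex manifold $U$ of dimension $n+r$ containing $Y$ as a submanifold. Two neighborhoods are analytically (resp. formally) \textbf{equivalent} if some biholomorphism of germs (resp. isomorphism of formal completions) between them restricts to the identity on $Y$. A neighborhood is \textbf{linearizable} if it is analytically equivalent to the neighborhood of the zero section in its normal bundle $N$. It satisfies the \textbf{formal principle} if every neighborhood formally equivalent to it is analytically equivalent to it.

Our aim is to describe all analytic equivalence classes for two classical families of non-K\"ahler manifolds $Y$.

\subsection{Some known results}
For negative normal bundles, the problem becomes a formal one by Grauert's work \cite{Grauert}. For flat normal bundles, small divisors and Stokes phenomena intervene.

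{\bf Curves and tori.}
Arnold \cite{Arnold} linearized the neighborhoods of elliptic curves with Diophantine normal bundle, and produced non-linearizable ones by suspending germs of diffeomorphisms. Ueda \cite{Ueda} developed the theory for curves of any genus. Gong and Stolovitch gave general small divisor criteria \cite{GS1}, and treated complex tori through the deck transformations of a Stein covering \cite{GS2}. For elliptic curves with torsion normal bundle, analytic moduli were determined by Loray, Touzet and Voronin \cite{LTV}.

{\bf Non-K\"ahler submanifolds.}
Tsuji \cite{Tsuji} proved tubular neighborhood theorems for Hopf surfaces in threefolds. The closest work to ours is that of Stolovitch and Wu \cite{SW}, who linearize neighborhoods of Hopf hypersurfaces and of toroidal manifolds under Diophantine hypotheses. These are sufficient conditions for linearization. They leave open the description of the non-linearizable neighborhoods, and the optimal arithmetic condition. We know of no earlier classification for Inoue surfaces or Oeljeklaus--Toma manifolds.

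\subsection{Hopf manifolds}
Let $n\ge2$, and let $\gamma$ be an automorphism of $\C^n$ which fixes $0$ and contracts $\C^n$ to $0$. Denote by $\mu_1,\dots,\mu_n$ the eigenvalues of $d\gamma(0)$, and put
$$\tY=\C^n\setminus\{0\},\qquad \Gamma=\langle\gamma\rangle,\qquad Y=\tY/\Gamma .$$
A matrix $A\in \mathrm{GL}_r(\C)$, with eigenvalues $\lambda_1,\dots,\lambda_r$, defines the flat bundle $N_A$, the quotient of $\tY\times\C^r$ by $(z,w)\mapsto(\gamma z,Aw)$. We call $A$ \textbf{non-resonant} if $n\geq 3$, or if $n=2$ and
\begin{equation}\label{eq:resH}
\lambda^K\neq\mu^m\mu_i\quad(|K|\ge1),\qquad \lambda^K\neq\mu^m\lambda_j\quad(|K|\ge2)
\end{equation}
for all $i,j$, all $K\in\N^r$ and all $m\in\Z_{\ge1}^2$. This is automatic if $A$ is unitary, and also if $r=1$ and $|\lambda_1|\ge1$.

Let $\mathcal D_A$ be the set of germs of biholomorphisms $F$ of $(\C^n\times\C^r,0)$ such that $F(z,0)=(\gamma z,0)$ and whose last $r$ components are $Aw+O(|w|^2)$. After a linear change of coordinates, every small ball $B\subset\C^n$ centered at $0$ satisfies $\gamma(\overline B)\subset B$. Take a thin neighborhood in $\C^{n+r}$ of the shell $(\overline B\setminus\gamma(B))\times\{0\}$, and glue its two ends by $F$. This gives a neighborhood $U_F$ of $Y$ with normal bundle $N_A$. It does not depend on $B$, being the quotient by $F$ of the germ of $\C^{n+r}$ along $(\overline B\setminus\{0\})\times\{0\}$. We prove (section \ref{sec:pf1}):

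\begin{THM}\label{T1}
Let $Y$ be a Hopf manifold as above and let $A$ be non-resonant.
\begin{itemize}
\item Every neighborhood of $Y$ with normal bundle $N_A$ is analytically equivalent to $U_F$ for some $F\in\mathcal D_A$.
\item $U_F$ and $U_{F'}$ are analytically equivalent if and only if $F$ and $F'$ are conjugate by a germ of biholomorphism which fixes $\C^n\times\{0\}$ pointwise.
\end{itemize}
\end{THM}

All line bundles on $Y$ are flat \cite{Mall}. So for $n\ge3$ the theorem covers every neighborhood of codimension one.

\subsection{Foliated structure near Oeljeklaus--Toma manifolds}
Let $\mathbb K$ be a number field with $s\ge1$ real embeddings $\sigma_1,\dots,\sigma_s$ and $t\ge1$ pairs of complex embeddings, represented by $\sigma_{s+1},\dots,\sigma_n$, where $n=s+t$. Let $\Lambda\subset\mathbb K$ be a lattice of rank $s+2t$, embedded in $\C^n$ by $(\sigma_1,\dots,\sigma_n)$. Let $\Gamma$ be a group of totally positive units which preserves $\Lambda$ and is mapped isomorphically onto a lattice of $\R^s$ by $(\log\sigma_1,\dots,\log\sigma_s)$. An element $u\in\Gamma$ acts by $D_u=\mathrm{diag}(\sigma_1(u),\dots,\sigma_n(u))$. Put
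$$\tY=(\mathbb H^s\times\C^t)/\Lambda,\qquad Y=\tY/\Gamma .$$
These are the manifolds of \cite{OT}. For $s=t=1$ they are the Inoue surfaces $S_M$ \cite{Inoue}. In that case we denote by $D=\mathrm{diag}(\alpha,\beta)$ a generator of $\Gamma$, with $\alpha>1$ and $\alpha|\beta|^2=1$.

A representation $A:\Gamma\to\mathrm{GL}_r(\C)$, with weights $\lambda_1,\dots,\lambda_r:\Gamma\to\C^*$, defines a flat bundle $N_A$. We call $A$ \textbf{non-resonant} if, as characters of $\Gamma$,
\begin{equation}\label{eq:resOT}
\lambda^K\neq\sigma_l/\overline{\sigma_j}\quad(|K|\ge1),\qquad \lambda^K\neq\lambda_i/\overline{\sigma_j}\quad(|K|\ge2)
\end{equation}
for all $i,l$, all $j>s$ and all $K\in\N^r$. For an Inoue surface and a unitary $A$, this only excludes $\lambda^K=\beta/\bar\beta$. We prove (section \ref{sec:pf2}):

\begin{THM}\label{T2}
Let $Y$ be an Oeljeklaus--Toma manifold and let $A$ be non-resonant.
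\begin{itemize}
\item Every neighborhood of $Y$ with normal bundle $N_A$ is the quotient of the germ of $\tY\times\C^r$ along $\tY\times\{0\}$ by an action of $\Gamma$ of the form
\begin{equation}\label{eq:action}
F_u(x,w)=\big(D_ux+c_u(w),\,f_u(w)\big).
\end{equation}
Here $c_u:(\C^r,0)\to(\C^n,0)$ and $f_u\in\mathrm{Diff}(\C^r,0)$ are holomorphic, and $df_u(0)=A(u)$. Conversely, every such action defines a neighborhood with normal bundle $N_A$.
\item Two such neighborhoods are analytically (resp. formally) equivalent if and only if the actions are conjugate by a convergent (resp. formal) map $(x,w)\mapsto(x+h(w),\phi(w))$ with $h(0)=0$ and $\phi(0)=0$.
\end{itemize}
In particular, $Y$ is always a leaf of a holomorphic foliation, with holonomy $u\mapsto f_u$.
\end{THM}

The last assertion has no analogue for Hopf manifolds (section \ref{sec:nofol}).

\subsection{About linearization and moduli}
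Now let $r=1$ and $A=\lambda$ with $|\lambda|=1$. Recall that $\lambda$ is a \textbf{Brjuno} multiplier if it is not a root of unity and
$$\sum_{\nu\ge0} 2^{-\nu}\log\frac1{\omega(2^\nu)}<\infty,\qquad\text{where }\ \omega(q)=\min_{1\le k\le q}|\lambda^k-1| .$$
Combining the above theorems with those of Brjuno and Yoccoz, we obtain (section \ref{sec:pf3}):

\begin{THM}\label{T3}
Let $|\lambda|=1$, and assume one of the following:
\begin{itemize}
\item $Y$ is a Hopf manifold with $\gamma=\mathrm{diag}(\mu_1,\dots,\mu_n)$, and $|\mu^m|\ne|\mu_i|$ for all $i$ and all $m\in\N^n\setminus\{e_i\}$;
\item $Y$ is an Inoue surface $S_M$, and $\lambda^k\neq\beta/\bar\beta$ for all $k\ge1$.
\end{itemize}
Then all neighborhoods of $Y$ with normal bundle $N_\lambda$ are linearizable if and only if $\lambda$ is a Brjuno multiplier.
\end{THM}

For an Inoue surface, let $U_{f,c}$ be the neighborhood defined by $F(x,w)=(Dx+c(w),f(w))$. The holonomy is a complete formal invariant, but not a complete analytic one (section \ref{sec:pf4}).

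\begin{THM}\label{T4}
Let $Y$ and $\lambda$ be as in the second case of Theorem \ref{T3}, and let $f'(0)=\lambda$.
\begin{enumerate}
\item The formal classes of neighborhoods with normal bundle $N_\lambda$ correspond bijectively to the formal conjugacy classes of the germs $f$.
\item $U_{f,c}$ satisfies the formal principle if and only if $\lambda$ is a Brjuno multiplier or $f$ has finite order.
\item Let $f(w)=w/(1+w)$. For $c=\sum_{k\ge1}c_kw^k$, put $(\hat c_1,\hat c_2)(\xi)=\sum_{k\ge1} c_k\xi^{k-1}/(k-1)!$. The two sequences
$$\big(\hat c_1(\xi)\big)_{e^{-\xi}=\alpha},\qquad \big(\hat c_2(\xi)\big)_{e^{-\xi}=\beta},$$
taken up to simultaneous multiplication by $e^{-\tau\xi}$ with $\tau\in\C$, form a complete analytic invariant of $U_{f,c}$. They vanish if and only if $U_{f,c}$ retracts holomorphically onto $Y$.
\end{enumerate}
\end{THM}

\subsection{Concluding remarks}
We never solve a cohomological equation on $Y$ itself. We work on the covering $\tY$, where the normal bundle is trivial and so produces no small divisors. The obstructions to a product structure are invariant under $\Gamma$, and non-resonance makes them vanish. The product structure is then made convergent by an iteration which doubles the order at each step, as in \cite{Brjuno,Russmann}. All the moduli end up in the deck transformations. Passing to a covering in this way follows \cite{Arnold,GS2}; the difference is that our coverings are not Stein.

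We do not treat resonant or non-flat normal bundles, nor the Inoue surfaces $S^\pm$. Moreover, Theorems \ref{T1} and \ref{T2} identify the analytic classes with conjugacy classes of germs. For non-Brjuno multipliers we give no normal form for the latter.

\section{The covering spaces}

In both cases $\tY$ is an open subset of an abelian Lie group, namely $\C^n$ or $\C^n/\Lambda$. Hence $x+v$ makes sense for $x\in\tY$ and small $v\in\C^n$. We write $N=N_A$, and we use the same letter for a bundle on $Y$ and for its pull-back to $\tY$.

\subsection{Fourier series in the Oeljeklaus--Toma case}\label{sec:fourier}
Write $\tY=T\times\R_{>0}^s$, where $T=(\R^s\times\C^t)/\Lambda$ is a real torus and $y_i=\mathrm{Im}\,x_i$ for $i\le s$. The characters of $T$ are
$$e_m(x)=\exp 2\pi i\Big(\sum_{i\le s}\sigma_i(m)\,\mathrm{Re}\,x_i+2\,\mathrm{Re}\sum_{j>s}\sigma_j(m)x_j\Big),$$
where $m$ runs through the lattice $\Lambda^\vee\subset\mathbb K$ dual to $\Lambda$ for the trace form. The field norms of the nonzero elements of $\Lambda^\vee$ are bounded away from zero. Therefore
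\begin{equation}\label{eq:dioph}
\frac{\partial e_m}{\partial\bar x_n}=2\pi i\,\overline{\sigma_n(m)}\,e_m,\qquad |\sigma_n(m)|\ge \mathrm{const}\cdot\|m\|^{-(s+2t)}\quad(m\ne0).
\end{equation}
The following facts are known \cite{OtT}. We recall the proof because we need the estimate.

\begin{lemma}\label{L:fourier}
Let $Q\subset\R^s_{>0}$ be open, bounded and convex.
\begin{enumerate}
\item There are $\ell$ and $C$, with $C$ depending on $Q$ only through an upper bound for its diameter, such that every smooth function $g$ on $T\times Q$ satisfies $\inf_{b\in\C}\sup|g-b|\le C\|\bar\partial g\|_{C^\ell}$. In particular, holomorphic functions on $T\times Q$ are constant.
\item The classes of $d\bar x_{s+1},\dots,d\bar x_n$ form a basis of $H^1(\tY,\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $g=\sum g_m(y)e_m$. For $m\neq0$, the coefficient $g_m$ is the $m$-th coefficient of $\partial g/\partial\bar x_n$ divided by $2\pi i\,\overline{\sigma_n(m)}$. By \eqref{eq:dioph}, $\sum_{m\ne0}|g_m|\le C\|\bar\partial g\|_{C^\ell}$ for $\ell$ large. Moreover $\frac i2\,\partial g_0/\partial y_i$ is the mean of $\partial g/\partial\bar x_i$ over $T$, and this bounds the oscillation of $g_0$.

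(2) Let $\eta=\sum\eta_jd\bar x_j$ be smooth and $\bar\partial$-closed. By \eqref{eq:dioph} there is a smooth function $g$ such that $\eta_n-\partial g/\partial\bar x_n$ is $T$-invariant. Replace $\eta$ by $\eta-\bar\partial g$. Then every $\partial\eta_j/\partial\bar x_n=\partial\eta_n/\partial\bar x_j$ is $T$-invariant, so $\eta$ is $T$-invariant by \eqref{eq:dioph}. Closedness now says that $\eta_j$ is constant for $j>s$, and that $(\eta_1,\dots,\eta_s)$ is a gradient on $\R_{>0}^s$. So the classes $d\bar x_j$, $j>s$, span. Averaging a primitive over $T$ shows that they are independent.
\end{proof}

\subsection{Invariant cohomology classes}

\begin{lemma}\label{L:inv}
Let $A$ be non-resonant. Let $E$ be $T_Y\otimes S^kN^*$ with $k\ge1$, or $N\otimes S^kN^*$ with $k\ge2$. Then $H^1(\tY,E)$ contains no nonzero $\Gamma$-invariant class.
\end{lemma}

\begin{proof}
The bundle $E$ is holomorphically trivial on $\tY$.

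In the Oeljeklaus--Toma case, $H^1(\tY,E)$ is finite dimensional by Lemma \ref{L:fourier}. The weights of $\Gamma$ on it are of the form $\overline{\sigma_j}\,\sigma_l^{-1}\lambda^K$ or $\overline{\sigma_j}\,\lambda_i^{-1}\lambda^K$, with $j>s$ and $|K|=k$. None of them is trivial, by \eqref{eq:resOT}.

In the Hopf case with $n\ge3$, we have $H^1(\C^n\setminus\{0\},\OO)=0$.

There remains the Hopf case with $n=2$. The bundle $E$ extends $\gamma$-equivariantly to $\C^2$. Classes in $H^1(\tY,E)$ are represented by Laurent series in the monomials $z^{-m}$, $m\in\Z^2_{\ge1}$. The Grothendieck residue pairs them $\gamma$-invariantly with the space $\mathcal G$ of germs at $0$ of sections of $E^*\otimes\Omega^2$. A class orthogonal to $\mathcal G$ is zero. So it suffices to show that $\gamma^*-1$ is surjective on $\mathcal G$.

On each space of jets, the eigenvalues of $\gamma^*$ are of the form $\mu^m\mu_i\lambda^{-K}$ or $\mu^m\lambda_j\lambda^{-K}$, with $m\in\Z_{\geq1}^2$ and $|K|=k$. They differ from $1$ by \eqref{eq:resH}, so $\gamma^*-1$ is invertible on jets. On germs vanishing to high enough order, $-\sum_{\nu\ge0}(\gamma^*)^\nu$ converges, since $\gamma$ is a contraction, and inverts $\gamma^*-1$. Surjectivity follows.
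\end{proof}

\subsection{A linear estimate}\label{sec:linear}
Fix $R>0$. For $a\in[1,4]$ we define finitely many Stein open sets $W_i^a\subset\tY$.
\begin{itemize}
\item In the Hopf case, $W_i^a=\{e^{-aR}<|z_i|,\ \max_j|z_j|<e^{aR}\}$ for $i=1,\dots,n$.
\item In the Oeljeklaus--Toma case, $W_i^a=B_i^a\times(e^{-aR},e^{aR})^s$. Here $B^a_i\subset T$ is a ball of radius $a\rho$ with a fixed center, and $\rho$ and the centers are chosen so that the $B_i^1$ cover $T$ and the $B_i^4$ are embedded. These sets are convex in $\C^n$.
\end{itemize}
Put $M^a=\bigcup_iW_i^a$. Any given compact subset of $\tY$ lies in $M^2$ if $R$ is large. There is $\kappa>0$ such that the $\kappa\delta$-neighborhood of $W_i^{a-\delta}$ is contained in $W_i^a$.

\begin{lemma}\label{L:linear}
There are constants $C$ and $p$ with the following property. Let $2\le a-\delta<a\le3$, and let $b_i\in\OO(W_i^a)$ satisfy $|b_i-b_j|\le1$ on $W_i^a\cap W_j^a$. Then there is $b\in\OO(M^a)$ such that $|b_i-b|\le C\delta^{-p}$ on $W_i^{a-\delta}$ for all $i$.
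\end{lemma}

\begin{proof}
\emph{Hopf case.} The Laurent series of $b_i$ involves only monomials $z^m$ with $m_j\ge0$ for $j\ne i$. Let $b$ be the part of $b_1$ with all exponents nonnegative. It is holomorphic on the whole polydisc.

If $m\in\N^n$, the coefficient of $z^m$ in $b_i-b$ is that of $b_i-b_1$. If $m_i<0$, it is that of $b_i-b_j$ for any $j\neq i$. In both cases Cauchy's inequality bounds it by $e^{-aR\sum|m_l|}$. Summing the series on $W_i^{a-\delta}$ gives $|b_i-b|\le2(1-e^{-\delta R})^{-n}$.

\emph{Oeljeklaus--Toma case.} Let $(\chi_j)$ be a partition of unity on $T$ subordinate to $(B_j^1)$, and let $g=\sum\chi_jb_j$. On $W_i^a$ we have $g-b_i=\sum_j\chi_j(b_j-b_i)$. So $|g-b_i|\le1$. By Cauchy's inequalities, the $C^\ell$ norm of $\bar\partial g$ on $M^{a-\delta}$ is $O(\delta^{-\ell-1})$. Lemma \ref{L:fourier}(1) provides a suitable constant $b$.
\end{proof}

\section{Product structure on the covering}

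Let $U$ be a neighborhood of $Y$ with normal bundle $N=N_A$, where $A$ is non-resonant. We may assume that $U$ retracts by deformation onto $Y$. The covering $\tY\to Y$ then extends to a covering $\tU\to U$, with deck transformations $G_u$, $u\in\Gamma$. The normal bundle of $\tY$ in $\tU$ comes with a trivialization in which $G_u$ acts by $A(u)$.

\subsection{Formal product structure}
A \emph{$k$-trivialization} is an isomorphism from the $k$-th infinitesimal neighborhood of $\tY\times\{0\}$ in $\tY\times\C^r$ onto that of $\tY$ in $\tU$, which is the identity on $\tY$. We will use the following remark twice.

\smallskip
\noindent$(*)$ \emph{Let $M\subset\tY$ be open and $k\ge1$. An automorphism of the $k$-th infinitesimal neighborhood of $M$ in $M\times\C^r$ which is the identity on $M$ extends to an automorphism of the formal completion.}
\smallskip

Indeed, such an automorphism reads $(x,w)\mapsto(x+P_1(x,w),P_2(x,w))$, where $P_1,P_2$ are polynomials in $w$ with coefficients in $\OO(M)$. The same formula defines the extension.

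\begin{prop}\label{P:formal}
There is an isomorphism $\hat\Phi$ from the formal completion of $\tY\times\C^r$ onto that of $\tU$ along $\tY$, which is the identity on $\tY$ and induces the given trivialization of $N$.
\end{prop}

\begin{proof}
The class of the extension $0\to T_Y\to T_U|_Y\to N\to0$, pulled back to $H^1(\tY,T_Y\otimes N^*)$, is invariant. It vanishes by Lemma \ref{L:inv}. So the extension splits on $\tY$. A splitting, together with the trivialization of $N$, gives a $1$-trivialization.

Let $k\ge2$ and let $\varphi$ be a $(k-1)$-trivialization. Its local extensions to order $k$ form a torsor under $T_U|_Y\otimes S^kN^*$, where $\varphi$ is used to identify the two conormal bundles. Let
$$o_k\in H^1(\tY,T_U|_Y\otimes S^kN^*)$$
be the class of this torsor. Any other $(k-1)$-trivialization is $\varphi\circ\psi$, and $\psi$ extends by $(*)$. Composing with this extension identifies the two torsors. Hence $o_k$ does not depend on $\varphi$.

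For $u\in\Gamma$, the map $G_u\circ\varphi\circ(u\times\id)^{-1}$ is again a $(k-1)$-trivialization, and its class is the image of $o_k$ under $G_u$. So $o_k$ is invariant.

Since the tangent sequence splits on $\tY$, the equivariant sequence
$$0\to H^1(\tY,T_Y\otimes S^kN^*)\to H^1(\tY,T_U|_Y\otimes S^kN^*)\to H^1(\tY,N\otimes S^kN^*)$$
is exact. Lemma \ref{L:inv} gives $o_k=0$, so $\varphi$ extends to order $k$. We conclude by induction on $k$.
\end{proof}

\subsection{Convergent product structure}
The formal map $\hat\Phi$ need not converge, but it can be corrected.

\begin{prop}\label{P:conv}
Let $S\subset\tY$ be compact. There is a biholomorphism $\varphi$ from a neighborhood of $S\times\{0\}$ in $\tY\times\C^r$ onto a neighborhood of $S$ in $\tU$, which is the identity on $\tY$ and induces the given trivialization of $N$.
\end{prop}

\begin{proof}
Choose $R$ in section \ref{sec:linear} such that $S\subset M^2$. For $a\in[2,3]$, put
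$$V_i^a=W_i^a\times\{\max_l|w_l|<a/3\}.$$
By a \emph{system of order $k$ and size $\varepsilon$ at level $a$} we mean germs of biholomorphisms $\varphi_i$ into $\tU$, defined along $W_i^a\times\{0\}$ and equal to the identity there, such that
$$\varphi_j=\varphi_i\circ(\id+\xi_{ij}).$$
We require that $\xi_{ij}=O(w^k)$, and that $\xi_{ij}$ extends to a holomorphic map $V_i^a\cap V_j^a\to\C^{n+r}$ bounded by $\varepsilon$.

\smallskip
\emph{Step 1: initial systems.} The set $W_i^4$ is a Stein submanifold of $\tU$ with trivial normal bundle. By \cite[Corollary 1]{Siu}, its germ of neighborhood is a product. Let $k\ge2$. After composing each product chart with a map polynomial in $w$, we may assume that it agrees with $\hat\Phi$ modulo $w^k$. Then $\xi_{ij}=O(w^k)$ near the compact set $\overline{W_i^3\cap W_j^3}\times\{0\}$. Now replace $\varphi_i(x,w)$ by $\varphi_i(x,\theta w)$, with $\theta$ small. This gives a system of order $k$ and size $O(\theta^{k-1})$ at level $3$. So there are systems of any given order and of arbitrarily small size.

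\smallskip
\emph{Step 2: the linear problem.} Consider a system of order $k\ge2$ and size $\varepsilon$ at level $a$. Modulo $w^k$, the $\varphi_i$ glue to a trivialization over $M^a$. By $(*)$, after composing $\hat\Phi$ with a formal automorphism of $M^a\times\C^r$, we have
$$\hat\Phi=\varphi_i\circ(\id+\hat b_i),\qquad \hat b_i=O(w^k).$$
Here $\hat b_i$ is a formal series in $w$ with coefficients holomorphic on $W_i^a$. It follows that $\id+\xi_{ij}=(\id+\hat b_i)\circ(\id+\hat b_j)^{-1}$, whence
$$\xi_{ij}\equiv\hat b_i-\hat b_j\pmod{w^{2k-1}}.$$

The coefficient of $w^K$ in $\xi_{ij}$ is bounded by $\varepsilon(a/3)^{-|K|}$. Apply Lemma \ref{L:linear} to the coefficients of the $\hat b_i$ with $k\le|K|\le2k-2$. We get maps $h_i=O(w^k)$, polynomial in $w$, such that
\begin{equation}\label{eq:h}
h_i-h_j\equiv\xi_{ij}\pmod{w^{2k-1}},\qquad \sup_{V_i^{a-\delta}}|h_i|\le\eta:=C'k^r\delta^{-p}\varepsilon .
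\end{equation}
The constant $C'\geq 1$ does not depend on $k$, $a$, $\delta$ or $\varepsilon$.

\smallskip
\emph{Step 3: doubling the order.} Assume $a-4\delta\geq2$ and $\eta\le\kappa'\delta$, where $\kappa'>0$ is a small constant depending only on $\kappa$ and $n+r$. By Cauchy's inequalities and the contraction principle, $\id+h_i$ has an inverse defined on $V_i^{a-2\delta}$, which moves points by at most $\eta$. Put $\varphi_i'=\varphi_i\circ(\id+h_i)$. The new transition maps are
$$\id+\xi'_{ij}=(\id+h_i)^{-1}\circ(\id+\xi_{ij})\circ(\id+h_j).$$
They are defined on $V_i^{a-3\delta}\cap V_j^{a-3\delta}$, and $|\xi_{ij}'|\le3\eta$ there. By \eqref{eq:h}, $\xi_{ij}'=O(w^{2k-1})$. The Schwarz lemma in the variable $w$ then shows that $(\varphi_i')$ is a system of order $2k-1$ and size
$$\varepsilon'=3\eta\,(1-\delta/3)^{2k-1}$$
at level $a-4\delta$.

\smallskip
\emph{Step 4: iteration.} Put $k_\nu=2^\nu+1$ and $\delta_\nu=\nu^{-2}$, so that $k_{\nu+1}=2k_\nu-1$. Choose $\nu_0\geq1$ such that $\sum_{\nu\ge\nu_0}4\delta_\nu\le1$ and
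$$3C'k_{\nu+1}^r\,\delta_{\nu+1}^{-p}\,(1-\delta_\nu/3)^{2k_\nu-1}\le\tfrac14\qquad\text{for all }\nu\ge\nu_0 .$$
By Step 1 we can start from a system of order $k_{\nu_0}$ at level $3$, so small that $\eta_{\nu_0}\le\kappa'\delta_{\nu_0}$. Each application of Steps 2 and 3 gives $\eta_{\nu+1}\le\eta_\nu/4$. Since $\delta_{\nu+1}\ge\delta_\nu/4$, the smallness condition persists. So the process continues indefinitely, at levels at least $2$.

The compositions $(\id+h_i^{\nu_0})\circ\dots\circ(\id+h_i^{\nu})$ are defined on $V_i^2$ and stay within $\sum\eta_\nu$ of the identity. Their Taylor coefficients in $w$ are eventually constant. By Montel's theorem they converge to a holomorphic map $H_i$.

The germs $\varphi_i\circ H_i$ and $\varphi_j\circ H_j$ have the same Taylor expansion along $W_i^2\cap W_j^2$, so they coincide. They glue to a local biholomorphism along $M^2\times\{0\}$. This map is injective near the compact set $S\times\{0\}$. Undoing the dilation of Step 1 gives $\varphi$.
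\end{proof}

\section{Analytic classification}

\subsection{Proof of Theorem \ref{T1}}\label{sec:pf1}
Let $B$ be a ball with $\gamma(\overline B)\subset B$. Apply Proposition \ref{P:conv} to the shell $S=\overline B\setminus\gamma(B)$. The map
$$F=\varphi^{-1}\circ G_\gamma\circ\varphi$$
is holomorphic near $\partial B\times\{0\}$. Since $n\ge2$, Hartogs' theorem with parameters extends it to a neighborhood of $\overline B\times\{0\}$.

Near $\partial B$ we have $F(z,0)=(\gamma z,0)$, and the last $r$ components of $F$ are $Aw+O(|w|^2)$. These identities persist on $B$ by analytic continuation. Thus $F$ is invertible along $\overline B\times\{0\}$, and its germ at the origin belongs to $\mathcal D_A$. The relation $\varphi\circ F=G_\gamma\circ\varphi$ says that $\varphi$ descends to an equivalence between $U_F$ and $U$.

An equivalence $U_F\to U_{F'}$ lifts to a germ of biholomorphism $H$ along $(\overline B\setminus\{0\})\times\{0\}$, for $B$ small. This germ is the identity on that set and satisfies $H\circ F=F'\circ H$. By Hartogs' theorem again, $H$ and $H^{-1}$ extend across the origin. So $F$ and $F'$ are conjugate as required. Conversely, such a conjugacy clearly descends to the quotients.\qed

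\subsection{Proof of Theorem \ref{T2}}\label{sec:pf2}
Let $Q\subset\R_{>0}^s$ be a bounded open box. Consider a convergent or formal automorphism of $\tY\times\C^r$ along $(T\times Q)\times\{0\}$ which is the identity on that set. Its Taylor coefficients in $w$ are holomorphic functions on $T\times Q$. They are constant by Lemma \ref{L:fourier}. So the automorphism has the form
\begin{equation}\label{eq:aut}
(x,w)\longmapsto(x+h(w),\phi(w)),
\end{equation}
and it is defined along the whole of $\tY\times\{0\}$.

Exhaust $\R_{>0}^s$ by an increasing sequence of relatively compact boxes $Q_\nu$. Proposition \ref{P:conv} gives a product structure $\varphi_\nu$ along each $T\times Q_\nu$. Two consecutive ones differ by a map \eqref{eq:aut}. So we can modify $\varphi_{\nu+1}$ to make it extend $\varphi_\nu$. This yields a product structure $\varphi$ along all of $\tY$.

Put $F_u=\varphi^{-1}\circ G_u\circ\varphi$. Then $F_u\circ(D_u\times\id)^{-1}$ is the identity on $\tY$, so it has the form \eqref{eq:aut}. Hence $F_u$ has the form \eqref{eq:action}, and $U$ is the quotient by this action. Conversely, $\Gamma$ acts freely, properly and cocompactly on $\tY$, so every action \eqref{eq:action} has a quotient germ.

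An analytic or formal equivalence between two quotients lifts to a conjugacy which is the identity on $\tY$. Such a conjugacy has the form \eqref{eq:aut}, and conversely every conjugacy of this form descends. Finally, the foliation $\{w=\mathrm{const}\}$ is invariant under the $F_u$. It descends to $U$, with leaf $Y$ and holonomy $u\mapsto f_u$.\qed

\smallskip
For an Inoue surface, the conjugacy condition between $U_{f,c}$ and $U_{g,d}$ reads
\begin{equation}\label{eq:conj}
\phi\circ f=g\circ\phi,\qquad d\circ\phi-c=h\circ f-Dh .
\end{equation}

\section{Linearization and moduli}

\subsection{Criteria of linearization}
We use the following two classical theorems.

\begin{thm}[Brjuno \cite{Brjuno}; see also \cite{Poschel}]\label{th:B}
Let $F$ be a germ of biholomorphism of $(\C^d,0)$ with linear part $\mathrm{diag}(\rho_1,\dots,\rho_d)$. Put $\Omega(q)=\min\{|\rho^L-\rho_i| : 2\le|L|\le q,\ 1\le i\le d\}$. If $\Omega(q)>0$ for all $q$ and $\sum_{\nu\ge1}2^{-\nu}\log(1/\Omega(2^\nu))<\infty$, then $F$ is conjugate to its linear part by a holomorphic germ tangent to the identity.
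\end{thm}

\begin{thm}[Yoccoz \cite{Yoccoz}]\label{th:Y}
If $|\lambda|=1$ and $\lambda$ is not a Brjuno multiplier, then $w\mapsto\lambda w+w^2$ is not analytically linearizable.
\end{thm}

For roots of unity the second statement is elementary, since no iterate of the polynomial is the identity. The first statement gives a criterion in every codimension, with no restriction on the moduli of the eigenvalues.

\begin{prop}\label{P:lin}
Let $Y$ be a Hopf manifold, with $\gamma$ and $A$ diagonal and $A$ non-resonant. Assume that $\mu_i\neq\lambda_j$ for all $i,j$, and that $(\mu,\lambda)$ satisfies the hypothesis of Theorem \ref{th:B}. Then every neighborhood of $Y$ with normal bundle $N_A$ is linearizable.
\end{prop}

\begin{proof}
By Theorem \ref{T1}, the neighborhood is some $U_F$. The spectra of $\gamma$ and $A$ are disjoint. So after conjugating by a linear shear $(z,w)\mapsto(z+Pw,w)$, we may assume that $dF(0)=F_0:=\gamma\times A$. Theorem \ref{th:B} gives $H$, tangent to the identity, with $H\circ F=F_0\circ H$.

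The map $v(z)=H(z,0)-(z,0)$ vanishes to order two and satisfies $v\circ\gamma=F_0\circ v$. Since $\Omega(q)>0$ for all $q$, we get $v=0$. Hence $U_F$ is equivalent to $U_{F_0}$, which is the neighborhood of the zero section of $N_A$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{sec:pf3}
In both cases $\lambda$ is non-resonant. Assume first that it is a Brjuno multiplier.

In the Hopf case, the divisors are $\mu^m\lambda^k-\mu_i$ and $\mu^m\lambda^k-\lambda$. The numbers $|\mu^m|$ accumulate only at $0$. By the hypothesis on the moduli, the divisors are therefore bounded away from zero, except for $\mu_i(\lambda^k-1)$ and $\lambda^k-\lambda$. So $\Omega(q)\ge\mathrm{const}\cdot\omega(q)$, and Proposition \ref{P:lin} applies.

In the Inoue case, Theorem \ref{th:B} allows us to assume $f(w)=\lambda w$. The numbers $\lambda^k-\alpha$ and $\lambda^k-\beta$ are bounded away from zero. So the equation $h(\lambda w)-Dh(w)=-c(w)$ has a convergent solution. By \eqref{eq:conj}, $U_{f,c}$ is equivalent to $U_{f,0}$, which is linear.

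Now assume that $\lambda$ is not a Brjuno multiplier, and let $f(w)=\lambda w+w^2$. In the Inoue case, $U_{f,0}$ is not linearizable, by \eqref{eq:conj} and Theorem \ref{th:Y}.

In the Hopf case, take $F=\gamma\times f$. If $U_F$ were linearizable, Theorem \ref{T1} would give $H$, fixing $\C^n\times\{0\}$ pointwise, with $H\circ(\gamma\times\lambda)=F\circ H$. The last component $\phi(w)$ of $H(0,w)$ would then satisfy $\phi'(0)\neq0$ and $\phi(\lambda w)=f(\phi(w))$. This contradicts Theorem \ref{th:Y}.\qed

\subsection{Proof of Theorem \ref{T4}}\label{sec:pf4}
(1) The operator $h\mapsto h\circ f-Dh$ is triangular on formal series, with diagonal entries $\lambda^k-\alpha$ and $\lambda^k-\beta$. These do not vanish, so the operator is invertible. Hence the second equation in \eqref{eq:conj} can always be solved formally, and only the first one remains.

(2) A neighborhood formally equivalent to $U_{f,c}$ has the same normal bundle. So it is some $U_{g,d}$, with $g$ formally conjugate to $f$. If $\lambda$ is a Brjuno multiplier, or if $f$ has finite order, then both $f$ and $g$ are analytically linearizable. As in section \ref{sec:pf3}, both neighborhoods are then linearizable.

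In the remaining cases there is a germ $g$ which is formally but not analytically conjugate to $f$. If $\lambda$ is not a root of unity, take $g=\lambda w$ or $g=\lambda w+w^2$. If $\lambda$ is a root of unity and $f$ has infinite order, such a $g$ exists by the \'Ecalle--Voronin classification \cite{Ecalle,Voronin}. Then $U_{g,0}$ is formally but not analytically equivalent to $U_{f,c}$.

(3) In the coordinate $\zeta=1/w$, the map $f$ is $\zeta\mapsto\zeta+1$. Its centralizer consists of the translations $\zeta\mapsto\zeta+\tau$. The Borel transform $c\mapsto\hat c$ identifies convergent series without constant term with entire functions of exponential type. It turns translation by $\tau$ into multiplication by $e^{-\tau\xi}$. So \eqref{eq:conj}, with $g=f$, becomes
$$e^{-\tau\xi}\hat d_1-\hat c_1=(e^{-\xi}-\alpha)\,\hat h_1,\qquad e^{-\tau\xi}\hat d_2-\hat c_2=(e^{-\xi}-\beta)\,\hat h_2 .$$

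The function $e^{-\xi}-\alpha$ has simple zeros, and is bounded away from $0$ outside small discs of fixed radius around them. By the maximum principle, an entire function of exponential type is divisible by it, within that class, exactly when it vanishes at these zeros. The same holds for $\beta$. This proves that the two sequences form a complete invariant.

By Lemma \ref{L:fourier}, a holomorphic retraction onto $Y$ lifts to a map $(x,w)\mapsto x+h(w)$. Its equivariance reads $h\circ f-Dh=-c$. This equation has a convergent solution exactly when the two sequences vanish.\qed

\smallskip
Polynomials $\hat c$ can take arbitrary values at finitely many points. So already with this fixed holonomy, the analytic moduli space is infinite dimensional.

\subsection{A Hopf neighborhood without foliation}\label{sec:nofol}

\begin{prop}
Let $\gamma$ be diagonal, let $f(w)=w/(1+w)$, and let
$$F(z,w)=\big(\gamma z,\ f(w)+z_1w^3f'(w)\big).$$
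Then $Y$ has trivial normal bundle in $U_F$, and is not a leaf of any regular holomorphic foliation of $U_F$.
\end{prop}

\begin{proof}
We have $F\in\mathcal D_1$, so the normal bundle is trivial. A foliation with leaf $Y$ would be given, along the punctured ball, by a form $dw+\sum a_i(z,w)\,dz_i$ with $a_i(z,0)=0$. By Hartogs' theorem it extends to a regular $F$-invariant foliation near the origin.

Let $I$ be its first integral, normalized by $I(0,w)=w$. Then $I(z,0)=0$. Restricting the invariance relation to $z=0$ shows that $I\circ F=f\circ I$.

Write the coefficient of $z_1$ in $I$ as $w^2\psi(w)$, with $\psi$ meromorphic at $0$. Since $f^2=w^2f'$, comparing the coefficients of $z_1$ gives
$$\psi-\mu_1\,\psi\circ f=w .$$
As $\mu_1\neq1$, the lowest order terms show that $\psi$ vanishes at $0$. Its Borel transform is then $1/(1-\mu_1e^{-\xi})$, which is not entire. So $\psi$ diverges, a contradiction.
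\end{proof}

\end{document}
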